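\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Absolutely summing Toeplitz operators]{Absolutely summing Toeplitz
operators on Bergman spaces: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Wang proved that, for $1<p<\infty$ and $1\le r<\infty$, the
$r$-summing norm of a positive Toeplitz operator $T_\mu$ on the Bergman space
$A^p$ of the unit ball is equivalent to
$\|\widetilde\mu\|_{L^\kappa(d\lambda)}$, with an explicit exponent
$\kappa=\kappa(p,r)$. We give a short proof for the whole range of $p$ and
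$r$. Choose one point in each cell of a partition of the ball. Every choice
compresses $T_\mu$ to a matrix whose diagonal consists of values of
$\widetilde\mu$, and a random choice exhibits $T_\mu$ as an average of
operators factoring through one diagonal matrix. The matrix estimates that
remain follow from the inequalities of H\"older and Khinchine.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\B_n$ be the open unit ball of $\C^n$ and let $v$ be Lebesgue measure,
scaled to have total mass one on $\B_n$. For $1\le p<\infty$, the Bergman
space $A^p$ is the subspace of holomorphic functions in $L^p(dv)$. The
exponent conjugate to $p$ is written $p'$. We use the notation
$$
K_w(z)=K(z,w)=\frac1{(1-\langle z,w\rangle)^{n+1}},\qquad
\rho(z)=K(z,z),\qquad d\lambda=\rho\,dv
$$
for the Bergman kernel, its diagonal, and the invariant measure. The Bergman
distance is $\beta$, and $B(z,\delta)=\{w:\beta(z,w)<\delta\}$.

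A positive Borel measure $\mu$ on $\B_n$ has a Berezin transform and, for each
$\delta>0$, an averaging function:
$$
\widetilde\mu(z)=\frac1{\rho(z)}\int_{\B_n}|K(z,w)|^2\,d\mu(w),\qquad
\widehat\mu_\delta(z)=\frac{\mu(B(z,\delta))}{v(B(z,\delta))}.
$$
Its Toeplitz operator is given by
\begin{equation}\label{toep}
T_\mu f(z)=\int_{\B_n}f(w)K(z,w)\,d\mu(w).
\end{equation}
As usual, $T_\mu$ is called bounded on $A^p$ if \eqref{toep} converges for all
bounded holomorphic $f$ (that is, $\mu$ is finite) and the resulting densely
defined map extends to a bounded operator on $A^p$.

\begin{definition}\label{def}
Let $T:X\to Y$ be a bounded operator between Banach spaces and let
$1\le r<\infty$. We denote by $\pi_r(T)$ the least $C\in[0,\infty]$ such that
$$
\sum_{k}\|Tx_k\|^r\le C^r\sup_{\|x^*\|\le1}\sum_{k}|x^*(x_k)|^r
$$
for all finite families $(x_k)$ in $X$, and call $T$ $r$-summing if
$\pi_r(T)<\infty$. If $T$ is not a bounded operator, we put $\pi_r(T)=\infty$.
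\end{definition}

These classes go back to Grothendieck and Pietsch; see \cite{DJT}. Garling
\cite{Ga} studied the summing diagonal operators between sequence spaces.
Summing Carleson embeddings were characterized by Lef\`evre and
Rodr\'iguez-Piazza \cite{LR} for Hardy spaces, and by He, Jreis, Lef\`evre and
Lou \cite{HJLL} for Bergman spaces of the disc. Fan, He, Wang and Zeng
\cite{FHWZ} completed Garling's classification and transferred it to Carleson
embeddings and Hankel operators on the ball.

For positive Toeplitz operators, Luecking \cite{Lu} described the Schatten
classes in the Hilbert space case, and Hu and Wang \cite{HW} found the
$r$-summing criterion on $A^p$. The purpose of this paper is to give a simpler
proof of their theorem. Its exponent is
$$
\kappa=\kappa(p,r)=
\begin{cases}
2, & 1<p\le2,\\
p', & p\ge2,\ 1\le r\le p',\\
r, & p\ge2,\ p'\le r\le p,\\
p, & p\ge2,\ p\le r<\infty.
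\end{cases}
$$

\begin{theorem}[{\cite[Theorem 1.2]{HW}}]\label{main}
Let $1<p<\infty$, $1\le r<\infty$ and $\delta>0$. Every positive Borel measure
$\mu$ on $\B_n$ satisfies
$$
\pi_r(T_\mu:A^p\to A^p)\simeq\|\widetilde\mu\|_{L^\kappa(d\lambda)}
\simeq\|\widehat\mu_\delta\|_{L^\kappa(d\lambda)}.
$$
In particular, if one of these three quantities is finite, so are the other
two.
\end{theorem}

The proof in \cite{HW} treats the four ranges separately. It uses a theorem on
summing Carleson embeddings, Grothendieck's theorem, Pietsch domination,
cotype, order bounded operators, fractional derivatives and weighted estimates
for integral operators. None of these is needed below. Our function-theoretic
argument is the same for all $p$ and $r$, and it reduces Theorem \ref{main} to
a statement about finite matrices. Write $\ell^p_N$ for $\C^N$ with the norm
$\|\cdot\|_p$, $\diag S=(S_{jj})_j$ for the diagonal of a matrix $S$, and
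$M_b$ for the diagonal matrix with entries $b_j$.

\begin{theorem}\label{matrix}
Let $1<p<\infty$ and $1\le r<\infty$. For every $N\times N$ matrix $S$ and
every $b\in\C^N$,
$$
\|\diag S\|_\kappa\lesssim\pi_r(S:\ell^p_N\to\ell^p_N),\qquad
\pi_r(M_b:\ell^p_N\to\ell^p_N)\lesssim\|b\|_\kappa ,
$$
with constants depending only on $r$.
\end{theorem}

Theorem \ref{matrix} is not new. It follows from a case of
\cite[Theorem 9]{Ga} and the classical extraction of a diagonal by averaging
over signs (cf.\ \cite{To}). We prove it from scratch, so that no part of the
difficulty is left in a citation.

Testing on kernel functions at lattice points is Luecking's method \cite{Lu},
and reduction to diagonal operators is the strategy of \cite{LR,HJLL,FHWZ}.
The closest of these to our argument is \cite{FHWZ}. Our necessity proof is in
the spirit of the testing principle there, while sufficiency is obtained there
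from Garling's theorem through a principle for block-diagonal operators. What
we add is the exact identity \eqref{average}, a form of stratified sampling.
It passes directly from $T_\mu$ to a scalar diagonal matrix, with no blocks,
no Carleson embedding and no error term. The equivalence of the norms of
$\widetilde\mu$ and $\widehat\mu_\delta$, which \cite{HW} takes from the
literature, comes out of the same proof.

Section 2 lists the textbook facts we use and constructs the partition.
Theorem \ref{matrix} is proved in Section 3 and Theorem \ref{main} in
Section 4. Section 5 comments on the scope of the argument.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending at most on
$n,p,r,\delta$, and $A\simeq B$ when $A\lesssim B\lesssim A$.

\section{Preliminaries}

We need two elementary properties of $\pi_r$ \cite[2.4 and 2.8]{DJT}:
\begin{equation}\label{ideal}
\pi_r(VTU)\le\|V\|\,\pi_r(T)\,\|U\|,\qquad
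\pi_s(T)\le\pi_r(T)\quad\text{if } r\le s.
\end{equation}
Let $\E$ denote the average over all $\eps\in\{-1,1\}^N$. Khinchine's
inequality \cite[1.10]{DJT} says that, with constants depending only on
$r\in[1,\infty)$,
\begin{equation}\label{khin}
\Big(\E\Big|\sum_{j}\eps_jx_j\Big|^r\Big)^{1/r}\simeq\|x\|_2,\qquad x\in\C^N.
\end{equation}

From function theory we use the reproducing formula
$g(w)=\int g\overline{K_w}\,dv$ for $g\in A^1$ and three further facts, found
in \cite{Zh} as Lemmas 1.24 and 2.20, Lemma 2.24, and Theorem 2.12
respectively. For each fixed $\delta>0$,
\begin{align}
|K(z,w)|\simeq\rho(w)\simeq\rho(z)&\simeq v(B(z,\delta))^{-1},
 && w\in B(z,\delta),\label{local}\\
\frac{|f(z)|^p}{\rho(z)}&\lesssim\int_{B(z,\delta)}|f|^p\,dv,
 && f\in A^p,\ 1\le p<\infty,\label{mean}\\
\|f\|_{A^p}&\simeq\sup_{\|g\|_{A^{p'}}\le1}\Big|\int_{\B_n}f\overline g\,dv\Big|,
 && f\in A^p,\ 1<p<\infty.\label{dual}
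\end{align}
By \eqref{local}, Bergman balls of any fixed radius have $\lambda$-measure
comparable to $1$.

Fix $\delta>0$ and a maximal set $\{z_j\}_{j\ge1}\subset\B_n$ with mutual
Bergman distances at least $\delta/2$. Assign each point of $\B_n$ to the
nearest $z_j$, taking the smallest index in case of a tie. This partitions
$\B_n$ into Borel cells $D_j$ with
$B(z_j,\delta/4)\subset D_j\subset B(z_j,\delta/2)$. Hence
\begin{equation}\label{cells}
\lambda(D_j)\simeq1,\qquad D_j\subset B(z,\delta)\quad\text{for all }z\in D_j.
\end{equation}
If $z\in B(z_j,2\delta)$, then $D_j\subset B(z,3\delta)$. Comparing
$\lambda$-measures shows that each $z$ lies in a bounded number of the balls
$B(z_j,2\delta)$. So \eqref{mean} gives, for $1\le p<\infty$ and $f\in A^p$,
\begin{equation}\label{sample}
\sum_j\sup_{D_j}\frac{|f|^p}{\rho}
\lesssim\sum_j\int_{B(z_j,2\delta)}|f|^p\,dv\lesssim\|f\|_{A^p}^p.
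\end{equation}

\begin{lemma}\label{UV}
Let $1<p<\infty$ and $w=(w_1,\dots,w_N)\in\Omega_N:=D_1\times\dots\times D_N$.
The operators
\begin{align*}
V_w&:A^p\to\ell^p_N, & V_wf&=\big(\rho(w_j)^{-1/p}f(w_j)\big)_{j\le N},\\
U_w&:\ell^p_N\to A^p, & U_wx&=\sum_{j\le N}x_j\,\rho(w_j)^{-1/p'}K_{w_j}
\end{align*}
are bounded uniformly in $N$ and $w$.
\end{lemma}

\begin{proof}
For $V_w$ this is \eqref{sample}. For $g\in A^{p'}$, the reproducing formula,
H\"older's inequality and \eqref{sample} with exponent $p'$ give
$$
\Big|\int_{\B_n}(U_wx)\,\overline g\,dv\Big|
=\Big|\sum_{j\le N}x_j\,\rho(w_j)^{-1/p'}\overline{g(w_j)}\Big|
\lesssim\|x\|_p\|g\|_{A^{p'}}.
$$
Now apply \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{matrix}}

For $x,y\in\C^N$, let $xy$ be the coordinatewise product and let
$[x,y]=\sum_jx_jy_j$. This pairing identifies the dual of $\ell^p_N$ with
$\ell^{p'}_N$. The unit vectors are denoted by $e_j$. Put $q=\max\{p,2\}$. The
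definition of $\kappa$ can be rewritten in two ways:
\begin{equation}\label{kappa}
\kappa=\min\big\{q,\ \max\{r,p'\}\big\}=\max\big\{q',\ \min\{r,p\}\big\}.
\end{equation}
It therefore suffices to prove the first inequality of the theorem with each
of the exponents $\max\{r,p'\}$ and $q$, and the second with each of
$\min\{r,p\}$ and $q'$. One factorization handles both $q$ and $q'$.

\begin{lemma}\label{factor}
If $\|b\|_{q'}=1$, then $b=ac$, where $\|a\|_{p'}=1$ and
$$
\|cy\|_2\le\|y\|_{p'},\qquad\|cx\|_p\le\|x\|_2\qquad(x,y\in\C^N).
$$
\end{lemma}

\begin{proof}
If $p\ge2$, then $q'=p'\le2$; take $a=b$ and $c=(1,\dots,1)$. If $p<2$, then
$q'=2$; take $a_j=|b_j|^{2/p'}$ and $c_j=b_j/a_j$, with $c_j=0$ when $b_j=0$.
Then $\|c\|_t=1$ for $\frac1t=\frac12-\frac1{p'}=\frac1p-\frac12$, and both
estimates follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
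\emph{The first inequality.} Let $s=\max\{r,p'\}$. Testing on the unit vectors
and using \eqref{ideal}, we get
$$
\|\diag S\|_s\le\Big(\sum_j\|Se_j\|_p^s\Big)^{1/s}
\le\pi_s(S)\sup_{\|y\|_{p'}\le1}\|y\|_s\le\pi_r(S).
$$
Next let $\|b\|_{q'}=1$ and write $b=ac$ as in Lemma \ref{factor}. Then
$\sum_jb_jS_{jj}=\E[S(\eps c),\eps a]$ and $\|\eps a\|_{p'}=1$.
Definition \ref{def}, applied to the $2^N$ vectors $\eps c$, and \eqref{khin}
give
\begin{align*}
\Big|\sum_jb_jS_{jj}\Big|\le\big(\E\|S(\eps c)\|_p^r\big)^{1/r}
&\le\pi_r(S)\sup_{\|y\|_{p'}\le1}\big(\E|[\eps c,y]|^r\big)^{1/r}\\
&\lesssim\pi_r(S)\sup_{\|y\|_{p'}\le1}\|cy\|_2\le\pi_r(S).
\end{align*}
The supremum over $b$ yields $\|\diag S\|_q\lesssim\pi_r(S)$.

\emph{The second inequality.} Let $(x_k)$ be a finite family in $\ell^p_N$ and
let $s=\min\{r,p\}$. Since $\|\cdot\|_p\le\|\cdot\|_s$,
$$
\sum_k\|bx_k\|_p^s\le\sum_j|b_j|^s\sum_k|[x_k,e_j]|^s
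\le\|b\|_s^s\sup_{\|y\|_{p'}\le1}\sum_k|[x_k,y]|^s.
$$
Thus $\pi_r(M_b)\le\pi_s(M_b)\le\|b\|_s$. Finally let $\|b\|_{q'}=1$ and write
$b=ac$ again. By Lemma \ref{factor} and \eqref{khin} with exponent $1$,
$$
\sum_k\|bx_k\|_p\le\sum_k\|ax_k\|_2\lesssim\E\sum_k|[x_k,\eps a]|
\le\sup_{\|y\|_{p'}\le1}\sum_k|[x_k,y]|.
$$
By homogeneity, $\pi_r(M_b)\le\pi_1(M_b)\lesssim\|b\|_{q'}$ for every $b$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $m_j=\int_{D_j}\rho\,d\mu\in[0,\infty]$ and $m=(m_j)_{j\ge1}$. We shall
prove the closed chain of inequalities
\begin{equation}\label{chain}
\|m\|_\kappa\lesssim\|\widehat\mu_\delta\|_{L^\kappa(d\lambda)}
\lesssim\|\widetilde\mu\|_{L^\kappa(d\lambda)}
\lesssim\pi_r(T_\mu)\lesssim\|m\|_\kappa,
\end{equation}
which contains the theorem. For $z\in D_j$, \eqref{cells} and \eqref{local}
give
$$
m_j\le\int_{B(z,\delta)}\rho\,d\mu\simeq\widehat\mu_\delta(z)
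\lesssim\widetilde\mu(z).
$$
Raising this to the power $\kappa$, integrating over $D_j$ against $\lambda$
and summing over $j$ proves the first two inequalities in \eqref{chain}. The
last two are the necessity and the sufficiency.

\subsection{Necessity}\label{nec}
Assume $\pi_r(T_\mu)<\infty$ and let $w\in\Omega_N$. Each $K_{w_j}$ is
bounded, so \eqref{toep} applies to it. The $j$th diagonal entry of the matrix
$V_wT_\mu U_w$ is therefore
$$
\rho(w_j)^{-1/p}\rho(w_j)^{-1/p'}(T_\mu K_{w_j})(w_j)=\widetilde\mu(w_j).
$$
By Theorem \ref{matrix}, \eqref{ideal} and Lemma \ref{UV},
$$
\sum_{j\le N}\widetilde\mu(w_j)^\kappa\lesssim\pi_r(V_wT_\mu U_w)^\kappa
\lesssim\pi_r(T_\mu)^\kappa.
$$
Take the supremum over each $w_j\in D_j$ and let $N\to\infty$. Since
$\lambda(D_j)\simeq1$,
$$
\int_{\B_n}\widetilde\mu^{\,\kappa}\,d\lambda
\lesssim\sum_j\sup_{D_j}\widetilde\mu^{\,\kappa}\lesssim\pi_r(T_\mu)^\kappa.
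$$

\subsection{Sufficiency}
Assume $\|m\|_\kappa<\infty$. For $f\in A^p\subset A^1$, estimate
\eqref{sample} with exponent $1$ gives
$$
\int_{\B_n}|f|\,d\mu\le\sum_jm_j\sup_{D_j}\frac{|f|}\rho
\lesssim\|m\|_\infty\|f\|_{A^1}<\infty.
$$
So \eqref{toep} converges for every $f\in A^p$ and defines a holomorphic
function. Let $T_N$ be the Toeplitz operator of the restriction of $\mu$ to
$D_1\cup\dots\cup D_N$. By dominated convergence, $T_Nf\to T_\mu f$ pointwise.

Choose probability measures $\nu_j$ on $D_j$ such that
$m_j\,d\nu_j=\rho\,d\mu$ on $D_j$; if $m_j=0$, any choice will do. Give
$\Omega_N$ the probability measure $\nu=\nu_1\times\dots\times\nu_N$ and put
$b=(m_1,\dots,m_N)$. For $f\in A^p$ and $z\in\B_n$,
$$
(U_wM_bV_wf)(z)=\sum_{j\le N}\frac{m_j}{\rho(w_j)}\,f(w_j)K(z,w_j).
$$
The $\nu$-integral of the $j$th term is
$\int_{D_j}f(\zeta)K(z,\zeta)\,d\mu(\zeta)$. Hence
\begin{equation}\label{average}
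T_Nf(z)=\int_{\Omega_N}(U_wM_bV_wf)(z)\,d\nu(w).
\end{equation}

Let $(f_k)$ be a finite family in $A^p$ such that
$\sum_k|\varphi(f_k)|^r\le1$ for all $\varphi$ in the unit ball of $(A^p)^*$.
Minkowski's integral inequality and Jensen's inequality, applied to
\eqref{average}, give
$$
\sum_k\|T_Nf_k\|_{A^p}^r
\le\int_{\Omega_N}\sum_k\|U_wM_bV_wf_k\|_{A^p}^r\,d\nu(w)
\le\sup_{w\in\Omega_N}\pi_r(U_wM_bV_w)^r\lesssim\|m\|_\kappa^r .
$$
The last step uses \eqref{ideal}, Lemma \ref{UV} and Theorem \ref{matrix}.
Letting $N\to\infty$ and using Fatou's lemma, we obtain
$\sum_k\|T_\mu f_k\|_{A^p}^r\lesssim\|m\|_\kappa^r$. Families with one member
show that $T_\mu$ is bounded on $A^p$, and general families show that
$\pi_r(T_\mu)\lesssim\|m\|_\kappa$. This completes the proof of \eqref{chain}
and of Theorem \ref{main}. \qed

\section{Further Remarks}

Subsection \ref{nec} uses neither positivity nor the Toeplitz structure. It
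shows that every $r$-summing operator $T$ on $A^p$ satisfies
$\|\widetilde T\|_{L^\kappa(d\lambda)}\lesssim\pi_r(T)$, where
$\widetilde T(z)=(TK_z)(z)/\rho(z)$.

For $\alpha>-1$, replace $dv$ by the probability measure
$c_\alpha(1-|z|^2)^\alpha dv$ and $K$ by
$(1-\langle z,w\rangle)^{-n-1-\alpha}$ throughout, including the definitions
of $T_\mu$, $\widetilde\mu$ and $\widehat\mu_\delta$. This changes $\lambda$
only by a constant factor, and the facts quoted from \cite{Zh} hold with these
weights. The same proof therefore gives the weighted version
\cite[Theorem 5.1]{HW}, with constants depending also on $\alpha$.

More generally, apart from the reproducing formula and the compactness of
closed metric balls, the domain enters only through
\eqref{local}--\eqref{dual}. The fractional derivatives identified in
\cite[Section 5]{HW} as the obstacle on strongly pseudoconvex domains play no
part. The restriction $p>1$, however, is needed for the bound on $U_w$ in
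Lemma \ref{UV}, and we do not address the question about $A^1$ raised there.

\end{document}
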